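\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof\,}}{\hfill$\Box$\medskip}
\newcommand{\Ck}{{\mathcal C}_k}

\title{On the score of the $k$-connectivity saturation game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players, Max and Mini, alternately add edges to the empty graph on $n$ vertices without ever making it $k$-connected. Max wants the final graph to have many edges and Mini wants it to have few. Hefetz, Krivelevich, Naor and Stojakovi\'c showed that Max can limit the number of missing edges to $O(kn^{3/2})$, and to $O(k^2n)$ when $k\ge5$.

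We determine the score of this game exactly for $k=2$ and for all $C\le k\le n-C\log n$, where $C$ is an absolute constant. In these cases it equals the Tur\'an number $\binom{n-1}{2}+k-1$, whoever starts. We also prove that, for large $n$ and every $1\le k<n$, the number of missing edges under optimal play is between $n-k$ and $8(n-k)$.
\end{abstract}

\section{Introduction}

Let ${\mathcal P}$ be a monotone increasing property of graphs on $n$ vertices. In the \emph{saturation game} $(n,{\mathcal P})$, Max and Mini build a graph $G$ together, beginning with no edges and adding one edge per move. An edge is \emph{legal} if the graph still fails to have ${\mathcal P}$ after its addition. Play stops when no legal edge is left, and $G$ is then called \emph{saturated}. Max tries to make the final number of edges large and Mini tries to make it small. Its value under optimal play is the \emph{score} $s(n,{\mathcal P})$. All our results hold for either choice of the first player.

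The score cannot exceed the \emph{Tur\'an number} $ex(n,{\mathcal P})$, the largest size of a graph without ${\mathcal P}$. Locating it more precisely is usually hard. For the triangle-free game, introduced by F\"uredi, Reimer and Seress~\cite{FRS}, the best lower bound is of order $n\log^2n/\log\log n$~\cite{PV} and the best upper bound is quadratic~\cite{BHW}. For the game in which $G$ must stay $k$-colorable, Keusch~\cite{Keusch} improved the bounds of~\cite{HKNS} and found the number of missing edges up to a constant factor.

Our subject is the property $\Ck$ of being $k$-vertex-connected, where $1\le k<n$. Here
$$ex(n,\Ck)=\binom{n-1}{2}+k-1=\binom n2-(n-k).$$
Carraher, Kinnersley, Reiniger and West~\cite{CKRW} proved that $s(n,{\mathcal C}_1)=\binom{n-2}{2}+1$ for $n\ge6$. Thus for $k=1$ Mini can nearly double the number of missing edges. Hefetz, Krivelevich, Naor and Stojakovi\'c~\cite{HKNS} proved that, for fixed $k$ and large $n$,
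$$s(n,\Ck)\ge\binom n2-5kn^{3/2},$$
and that for $k\ge5$ also
$$s(n,\Ck)\ge\binom n2-(k-1)(2k-4)\big[n-(k-1)(2k-3)\big].$$
As far as we know, these are still the best bounds, and the score has not been determined for any fixed $k\ge2$. Our main result is that in almost the entire range of $k$, Mini cannot save even one edge.

\begin{theorem}\label{th::exact}
There is an absolute constant $C$ such that $s(n,\Ck)=\binom{n-1}{2}+k-1$ whenever $C\le k\le n-C\log n$.
\end{theorem}

The same formula holds for $k=2$.

\begin{theorem}\label{th::two}
$s(n,{\mathcal C}_2)=\binom{n-1}{2}+1$ for every $n\ge3$.
\end{theorem}

For all remaining $k$ we determine the number of missing edges up to a factor of $8$.

\begin{theorem}\label{th::all}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and $1\le k<n$,
$$\binom n2-8(n-k)\le s(n,\Ck)\le\binom n2-(n-k).$$
\end{theorem}

\begin{remark}
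For $k=3,4$, Theorem~\ref{th::all} lowers the error term of~\cite{HKNS} from order $n^{3/2}$ to the correct order $n$. We do not determine the exact score for $3\le k<C$ or for $k>n-C\log n$.
\end{remark}

\subsection{Notation and preliminaries}

The vertex set is $V$, logarithms are natural, and throughout the paper
$$t:=n-k+1.$$
Edges of $K_n$ not yet in $G$ are \emph{free}. For $B\subseteq V$, let $N_G(B)$ be the set of vertices outside $B$ with a neighbor in $B$, and let $W_G(B)=V\setminus(B\cup N_G(B))$. We write $e_G(B)$ for the number of edges inside $B$ and $e_G(B,X)$ for the number between disjoint sets $B$ and $X$. The degree of $v$ is $d_G(v)$, and $\bar d_G(v)=n-1-d_G(v)$. Subscripts are dropped when the graph is clear.

We use two standard tail bounds, due to Chernoff and Bernstein (see, e.g., \cite{JLR}). If $Y$ is binomial or hypergeometric with mean $\mu$, then $\Pr(Y\le\mu-x)\le e^{-x^2/(2\mu)}$. If $Y$ is binomial with mean $\mu$ and variance $\sigma^2$, then $\Pr(Y\ge\mu+x)\le e^{-x^2/(2\sigma^2+x)}$.

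A \emph{gap} of $G$ is a pair $(A,B)$ of disjoint vertex sets with no edge between them, such that $|A|\ge|B|\ge1$ and $|A|+|B|=t$. Its \emph{width} is $|B|$. A graph fails to be $k$-connected if and only if it has a gap. Hence the missing edges of a saturated graph are exactly the $|A||B|$ edges between the sides of a gap. Since adding edges creates no gaps, we obtain the following.

\begin{observation}\label{obs::width}
If at some point of the game every gap of $G$ has width at most $b$, then the final graph has at least $\binom n2-b(n-k)$ edges.
\end{observation}

The \emph{deficiency} of $G$ is $D(G)=\sum_{v\in V}\max\{0,k-d_G(v)\}$. Note that
\begin{equation}\label{eq::def}
k-d_G(v)=\bar d_G(v)-(t-2).
\end{equation}
A graph of positive deficiency is not $k$-connected, and each edge lowers the deficiency by at most $2$. This gives the next observation, a form of the edge count used in~\cite{HKNS}.

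\begin{observation}\label{obs::plan}
Suppose it is Max's turn and $F\subseteq E(K_n)$ satisfies $4|F|<D(G)$. By claiming free edges of $F$, Max reaches a position in which it is his turn, $F\subseteq E(G)$, and the deficiency has dropped by at most $4|F|$.
\end{observation}

The last preliminary lets Max plant a random graph in $G$. A random strategy was also used in~\cite{HKNS}, for the colorability game.

\begin{lemma}\label{lem::random}
Let $c\ge100$ satisfy $t+2c\le n-1$, and let $p=\sqrt{(t+2c)/n}$. Let ${\mathcal Q}$ be a family of graphs on $V$ which contains the binomial random graph $G(n,1-p)$ with probability at least $1/2$. Then Max can force a position in which it is his turn, $G$ contains a member of ${\mathcal Q}$, and $D(G)\ge cn$.
\end{lemma}

\begin{proof}
The game is finite and has perfect information, so it suffices to show that Max can succeed against each fixed deterministic strategy of Mini. Give the edges of $K_n$ independent exponential labels of mean $1$, and let Max always claim the free edge with the smallest label. Let $f_i$ be the number of free edges just before his $i$th move. Then $f_1\ge\binom n2-1$ and $f_{i+1}=f_i-2$. Put $f=n(t+c)/2<f_1$, and let $m$ be the first index with $f_m\le f$.

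Until Max's $(m+1)$st move there are more than $f-4$ free edges. By~\eqref{eq::def}, the deficiency during this time is at least $2(f-4)-n(t-2)\ge cn$. In particular, his first $m$ moves are legal.

Let $\tau_i$ be the label of Max's $i$th edge and let $\tau_0=0$. Mini's moves depend only on earlier moves. By memorylessness, the differences $\tau_i-\tau_{i-1}$ are therefore independent exponential variables of mean $1/f_i$. With $a=c/(t+c)\ge100/n$, we get
$$
\mathbb E\tau_m\ge\frac12\sum_{i=1}^m\log\frac{f_i+2}{f_i}\ge\frac12\log\frac{\binom n2}{f}
=\log\frac1p+\frac12\log\Big(\Big(1-\frac1n\Big)(1+a)\Big)\ge\log\frac1p+\frac a3 .
$$
Also ${\rm Var}(\tau_m)\le m/f_m^2\le4/(t+c)^2$, since $m\le n^2/4$ and $f_m\ge f/2$. By Chebyshev's inequality, $\Pr(\tau_m<\log(1/p))\le36/c^2<1/2$.

The edges with label at most $\log(1/p)$ form a graph $R$ distributed as $G(n,1-p)$. So with positive probability $R\in{\mathcal Q}$ and $\tau_m\ge\log(1/p)$. In that case $R\subseteq G$ after Max's $m$th move.
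\end{proof}

Section~\ref{sec::large} contains the proof of Theorem~\ref{th::exact}, and Section~\ref{sec::small} those of Theorems~\ref{th::two} and~\ref{th::all}. Section~\ref{sec::open} lists what remains open.

\section{Games with large connectivity}\label{sec::large}

We first outline the proof of Theorem~\ref{th::exact}. Max must destroy all gaps of width at least $2$ before the minimum degree reaches $k$. Random play destroys the gaps of width at least $3$ in good time, but for width $2$ the race is essentially tied. Max therefore stops playing at random shortly before the end. If few gaps of width $2$ survive, he has time to destroy them. If many survive, then there are many edges which Mini must have avoided in order to preserve them. The deficiency is then large, and again he has time.

In this section $C\le k\le n-C\log n$, and we set
$$w=\min\{k,t\},\qquad c=10^{-8}w,\qquad p=\sqrt{(t+2c)/n},\qquad q=1-p .$$
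Asymptotic notation refers to $C\to\infty$ and is uniform in $n$ and $k$. In particular, $n$, $k$, $t$ and $c$ tend to infinity. Since $qn=(k-1-2c)/(1+p)$ and $\max\{k,t\}\ge n/2$, we have
\begin{equation}\label{eq::q}
0.49k\le qn\le k\qquad\text{and}\qquad np^2q\ge qt\ge w/5 .
\end{equation}
We speak of the \emph{dense case} if $k\ge\log^2n$; then $w/\log n\to\infty$. Otherwise we are in the \emph{sparse case}; then $w=k$ and $t=(1-o(1))n$.

Let ${\mathcal M}$ be a family of disjoint pairs of vertices. For a vertex $u$ in one of the pairs, let $u'$ be the other vertex of that pair. A \emph{flag} of ${\mathcal M}$ in a graph $R$ is an ordered pair $(u,y)$ of vertices from different members of ${\mathcal M}$ such that $u'y\in E(R)$ and $uy,uy'\notin E(R)$.

\begin{lemma}\label{lem::typical}
With probability $1-o(1)$, the graph $R\sim G(n,q)$ has the following properties.
\begin{description}
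\item[(R1)] There is a set $F_0$ of at most $n$ edges of $K_n$ such that every gap $(A,B)$ of $R\cup F_0$ has width at most $2$, and satisfies $|W_R(B)|\le t+3c$ if its width is $2$.
\item[(R2)] Every family of at least $n/200$ disjoint pairs has at least $10^{-6}wn$ flags in $R$.
\end{description}
\end{lemma}

\begin{proof}
A gap $(A,B)$ is determined by $B$ together with either $A$ or $V\setminus(A\cup B)$. By~\eqref{eq::q}, the expected number of gaps of $R$ of width $b\le t/2$ is therefore at most
\begin{equation}\label{eq::wide}
\binom nb n^w p^{b(t-b)}\le\binom nb n^w e^{-wb/10}.
\end{equation}
It suffices to prove (R2) for families of exactly $r=\lceil n/200\rceil$ pairs. There are at most $n^{2r}\le n^{n/50}$ such families.

\medskip\noindent\emph{The dense case.} We take $F_0=\emptyset$. For $b\ge w/100$, the right side of~\eqref{eq::wide} is at most $(n^{101}e^{-w/10})^b\le e^{-b}$. So with probability $1-o(1)$ there is no gap of width at least $w/100$.

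For a set $T$ of size $j\in\{2,3\}$, the variable $|W_R(T)|$ has distribution ${\rm Bin}(n-j,p^j)$. Its variance is at most $\min\{np^2,3qn\}\le3w$. Hence it exceeds $np^j+c$ with probability $e^{-\Omega(w)}=o(n^{-3})$. With probability $1-o(1)$, then, all pairs satisfy $|W_R(T)|\le t+3c$, and all triples satisfy
$$|W_R(T)|\le np^3+c\le t+3c-w/5<t-w/100 .$$
In a gap $(A,B)$ of width $3\le b<w/100$, any triple $T\subseteq B$ would have $|W_R(T)|\ge|A|>t-w/100$. This proves (R1).

For (R2), fix a family of $r$ pairs. For every two of its members, fix a vertex $u$ in one and a vertex $y$ in the other. The resulting $\binom r2$ events ``$(u,y)$ is a flag'' are independent, and each has probability $p^2q$. By~\eqref{eq::q}, $\binom r2p^2q\ge2\cdot10^{-6}wn$. So the family has fewer than $10^{-6}wn$ flags with probability $e^{-\Omega(wn)}$, and a union bound gives (R2).

\medskip\noindent\emph{The sparse case.} With probability $1-o(1)$, all of the following hold.
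\begin{description}
\item[(a)] \emph{There is no gap of width $b\ge n/k^4$.} For such $b$ we have $\binom nb\le(ek^4)^b$ and $n^k\le e^b$, so~\eqref{eq::wide} is at most $e^{-b}$.
\item[(b)] \emph{No two vertices have three common neighbors.} Indeed, $n^5q^6\le k^6/n=o(1)$.
\item[(c)] \emph{Every set of $s$ vertices, $1\le s\le n/k^3$, spans fewer than $2s$ edges.} The failure probability is at most $\sum_s\big(\frac{en}s(\frac{esq}4)^2\big)^s\le\sum_{s\ge1}(2/k)^s$.
\item[(d)] \emph{At most $n/k^4$ vertices have degree below $qn-c/4$.} Each vertex does so with probability $e^{-\Omega(k)}$, and Markov's inequality applies.
\end{description}
Let $Z$ be a set of $\lceil2n/k^4\rceil$ vertices containing those in (d). Choose $k$ vertices of $Z$, and let $F_0$ join each of them to all other vertices of $Z$. Then $|F_0|\le k|Z|\le n$.

Let $(A,B)$ be a gap of $R\cup F_0$ and let $S=V\setminus(A\cup B)$, so that $|S|=k-1$. One of the chosen vertices lies outside $S$, so $Z\setminus S$ is contained in $A$ or in $B$. By (a), $|B|<n/k^4<|Z\setminus S|$. Hence $B\cap Z=\emptyset$, and each vertex of $B$ has degree at least $qn-c/4\ge0.48k$ in $R$. All neighbors of these vertices lie in $B\cup S$.

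If $3\le|B|\le k/4$, then by (b) three vertices of $B$ have at least $1.44k-6>|B\cup S|$ distinct neighbors, which is impossible. If $|B|>k/4$, then $B\cup S$ has fewer than $5|B|\le n/k^3$ vertices and spans at least $0.24k|B|\ge10|B|$ edges, contrary to (c). Thus $|B|\le2$. If $|B|=2$, then (b) gives $|N_R(B)|\ge2qn-c/2-4$, whence
$$|W_R(B)|\le n(1-2q)+c/2+2\le np^2+c/2+2\le t+3c .$$
This proves (R1).

For (R2), note that any two members of the family which are joined by exactly one edge of $R$ yield a flag. A fixed set of $2r$ vertices spans at least $2\cdot10^{-5}kn$ edges in expectation, so it spans fewer than $10^{-5}kn$ with probability $e^{-\Omega(kn)}=o(2^{-n})$. Next, two given members of a fixed family are joined by more than one edge with probability at most $6q^2$, independently for different choices of the two members. So this occurs for at least $n$ choices with probability at most
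$$\binom{\binom r2}{n}(6q^2)^n\le(k^2/n)^n=o(n^{-n/50}).$$
By union bounds, with probability $1-o(1)$ every family of $r$ pairs has at least $10^{-5}kn-r-4n\ge10^{-6}kn$ flags.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{th::exact}}
By Observation~\ref{obs::width}, it is enough for Max to destroy every gap of width at least $2$. He plays in four stages.
\begin{description}
\item[Stage I:] Using Lemma~\ref{lem::random}, Max reaches a position in which $D(G)\ge cn$ and $G$ contains a graph $R$ satisfying (R1) and (R2).
\item[Stage II:] Max claims the free edges of the set $F_0$ given by (R1).
\item[Stage III:] Max claims the edges of a set $F_1$, constructed below, as long as any of them is free.
\item[Stage IV:] Max makes arbitrary legal moves.
\end{description}
Stage I is possible by Lemma~\ref{lem::typical}, and Stage II by Observation~\ref{obs::plan}. Let $H$ be the graph on Max's turn at the end of Stage II, and let $D=D(H)$. Then $D\ge cn-4n\ge cn/2$, and $H$ has no gap of width greater than $2$.

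Call a pair $P$ of vertices \emph{dangerous} if $|W_H(P)|\ge t-2$, that is, if $P$ is the smaller side of a gap of $H$. By (R1), every dangerous pair satisfies
\begin{equation}\label{eq::danger}
W_H(P)\subseteq W_R(P)\qquad\text{and}\qquad t-2\le|W_H(P)|\le|W_R(P)|\le t+3c .
\end{equation}
Let ${\mathcal M}$ be a maximal family of disjoint dangerous pairs and let $U$ be their union. Every dangerous pair meets $U$.

\begin{claim}\label{c::deficiency}
$c|{\mathcal M}|\le D/100$.
\end{claim}

\begin{proof}
If $|{\mathcal M}|<n/200$, this follows from $D\ge cn/2$. Otherwise, by (R2), ${\mathcal M}$ has at least $100cn$ flags in $R$. Every flag $(u,y)$ satisfies $u\in W_R(\{y,y'\})$. Call it \emph{intact} if also $u\in W_H(\{y,y'\})$. By~\eqref{eq::danger}, for each $y$ at most $3c+2$ flags $(u,y)$ fail to be intact. So at least $96cn$ flags are intact.

Fix $u\in U$. If $(u,y)$ is intact, then $y$ is a non-neighbor of $u$ in $H$. Moreover, $y\notin W_H(\{u,u'\})$, because $u'y$ is an edge. The set $W_H(\{u,u'\})$ contains at least $t-2$ further non-neighbors of $u$. By~\eqref{eq::def}, $k-d_H(u)$ is thus at least the number of intact flags $(u,y)$. Summing over $u$ gives $D\ge96cn$, and the claim follows as $|{\mathcal M}|\le n/2$.
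\end{proof}

\begin{claim}\label{c::sample}
For every $u\in U$ there is a set $Y_u\subseteq W_H(\{u\})$ with $|Y_u|\le9c\,\bar d_H(u)/t$ such that $|Y_u\cap W_H(P)|\ge3c+3$ for every dangerous pair $P$ containing $u$.
\end{claim}

\begin{proof}
Write $\bar d=\bar d_H(u)\ge t-2$. Choose $Y_u$ uniformly among the subsets of $W_H(\{u\})$ of size $s=\lceil8c\bar d/t\rceil$, and note that $7c\le s\le9c\bar d/t$. It suffices to show that each dangerous pair $P\ni u$ violates the requirement with probability less than $1/n$.

In the dense case, $|Y_u\cap W_H(P)|$ is hypergeometric with mean at least $7c$, so this probability is $e^{-\Omega(c)}<1/n$. In the sparse case, $s\le k$ and $|W_H(\{u\})\setminus W_H(P)|\le k$. So $Y_u$ has three or more elements outside $W_H(P)$ with probability at most $k^6/(t-2)^3<1/n$. If it does not, then $|Y_u\cap W_H(P)|\ge s-2\ge3c+3$.
\end{proof}

Let $F_1=\{uy:u\in U,\ y\in Y_u\}$. By~\eqref{eq::def} and the two claims,
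$$|F_1|\le\frac{9c}t\sum_{u\in U}\bar d_H(u)\le\frac{9c}t\big(2|{\mathcal M}|t+D\big)\le(0.18+9\cdot10^{-8})D<\frac D4 .$$
By Observation~\ref{obs::plan}, Max can complete Stage III. Afterwards, by~\eqref{eq::danger} and Claim~\ref{c::sample}, every dangerous pair $P$ satisfies $|W_G(P)|\le t-3$. Hence all remaining gaps have width $1$. \hfill$\Box$

\section{Games with small connectivity}\label{sec::small}

For $k=2$ we use the long path strategy of Hefetz, Krivelevich, Naor and Stojakovi\'c.

\begin{lemma}[\cite{HKNS}]\label{lem::path}
Let $n\ge3$ and $1\le\ell\le n-2$, and suppose that all free edges may be played. Either player can arrange that, right after one of his moves, the non-isolated vertices are exactly the vertices of a path of length $\ell$ or $\ell+1$, and one end of this path has degree $1$ in $G$.
\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{th::two}}
For $n\le4$ all gaps have width $1$, so let $n\ge5$. Call a position \emph{ripe} if it is Max's turn and there is a vertex $z$ of degree at most $1$ such that $G-z$ has a Hamilton path. In a ripe position Max joins the ends of this path, unless they are already adjacent. The move is legal because of $z$. Now $G-z$ is $2$-connected, so every gap has $\{z\}$ as a side. By Observation~\ref{obs::width}, it is therefore enough to reach a ripe position.

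Max applies Lemma~\ref{lem::path} with $\ell=n-3$. His moves are legal, since an isolated vertex remains. If exactly one vertex is left isolated, then the position after Mini's reply is ripe.

Otherwise two vertices $x,y$ are isolated. Let the ends of the path be $a$ and $b$, with $d(a)=1$. If Mini claims $xy$, then Max claims $bx$. This creates a Hamilton path whose ends $a$ and $y$ both have degree $1$. The edge $ay$ is illegal, so one of them still has degree $1$ after Mini's next move, and the position is ripe. If Mini claims any other edge, we may assume that $y$ stays isolated. Either $bx$ is now an edge and the position is ripe, or Max claims $bx$ and we are back in the case of one isolated vertex. \hfill$\Box$\medskip

The main step towards Theorem~\ref{th::all} is the following bound for fixed $k$.

\begin{proposition}\label{prop::eight}
For every $k\ge2$ and all sufficiently large $n$, we have $s(n,\Ck)\ge\binom n2-8(n-k)$.
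\end{proposition}

Max will build a small clique $X$ and answer each threatening move with one edge into $X$. The next lemma provides the endpoint of this edge. Its proof is the standard argument for important separators, due to Marx~\cite{Marx}. Given $X\subseteq V$, call a non-empty set $B\subseteq V\setminus X$ \emph{thin} if $G[B]$ is connected and $|N(B)|<k$.

\begin{lemma}\label{lem::separators}
For every $u\in V\setminus X$, fewer than $k^k$ vertices of $X$ have a neighbor in a thin set containing $u$.
\end{lemma}

\begin{proof}
For non-empty $T\subseteq V\setminus X$, let $\lambda(T)=\min\{|N(B)|:T\subseteq B\subseteq V\setminus X\}$. Let $g(T)$ be the number of vertices of $X$ with a neighbor in a thin superset of $T$. We show by induction on $j\ge0$ that $\lambda(T)\ge k-j$ implies $g(T)<k^j$. The lemma is the case $T=\{u\}$, $j=k$.

If $\lambda(T)\ge k$, then $g(T)=0$. Otherwise, let $B^*$ be the union of all sets attaining $\lambda(T)$. The function $|N(\cdot)|$ is submodular, so $B^*$ attains $\lambda(T)$ too. Let $B\supseteq T$ be thin. If $B\subseteq B^*$, then $N(B)\cap X\subseteq N(B^*)$. If not, then $B$ contains some $y\in N(B^*)\setminus X$, and $\lambda(T\cup\{y\})>\lambda(T)$ by the maximality of $B^*$. By induction, each vertex of $N(B^*)$ thus accounts for at most $k^{j-1}$ of the vertices counted by $g(T)$. Hence $g(T)\le(k-1)k^{j-1}$.
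\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop::eight}}
Fix a set $X$ of $k^k$ vertices. Max begins by making $X$ a clique. Let $L$ be the set of non-isolated vertices outside $X$ on his first turn at which $X$ is a clique. Its size is bounded in terms of $k$. From then on, a \emph{cell} is a thin set disjoint from $L$. The \emph{weight} of a cell $B$ is
$$\Gamma(B)=2e(B)+e(B,X)-|B|\cdot|N(B)\cap X| ,$$
and $B$ is \emph{heavy} if $\Gamma(B)>3$. Initially all cells are isolated vertices and have weight $0$. Max will repair all heavy cells at a vertex common to them. Keusch~\cite{Keusch} uses a similar scheme, with a different potential, in the colorability game.

Since $\Gamma(B)\le2e(B)$, a heavy cell has at least three vertices. Each vertex of $B$ has at most $|N(B)\setminus X|$ neighbors outside $B\cup X$. So $\sum_{v\in B}d(v)\le\Gamma(B)+|B||N(B)|$, which gives
\begin{equation}\label{eq::weight}
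\sum_{v\in B}\big(d(v)-k+1\big)\le\Gamma(B).
\end{equation}

\begin{claim}\label{c::heavy}
Suppose that there is no heavy cell and an edge $e$ is added. Then every heavy cell $B$ satisfies $\Gamma(B)\le\min\{|B|+2,8\}$. Moreover, either $e\subseteq B$, or $e$ joins $B$ to $X$ and $\Gamma(B)=4$.
\end{claim}

\begin{proof}
If $e\not\subseteq B$, then $B$ was already a cell. Its weight can change only if $e$ joins it to $X$, and then it grows by at most $1$. If $e\subseteq B$ and $G[B]-e$ is connected, then $B$ was a cell and its new weight is at most $5\le|B|+2$. Otherwise $G[B]-e$ has two components $B_1,B_2$, both of which were cells. Their weights satisfied $\Gamma(B_i)\le\min\{|B_i|,3\}$, and $\Gamma(B)\le\Gamma(B_1)+\Gamma(B_2)+2$.
\end{proof}

Let $u$ be a vertex of a cell. To \emph{anchor} $u$ is to claim an edge $ux$, where $x\in X$ has no neighbor in any cell containing $u$. Such an $x$ exists by Lemma~\ref{lem::separators}. Anchoring creates no new cell. It lowers the weight of each cell $B\ni u$ by $|B|-1$ and leaves the other weights unchanged. In the situation of Claim~\ref{c::heavy}, therefore, anchoring any endpoint of $e$ outside $X$ leaves no heavy cell. Here is Max's full strategy.

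\begin{description}
\item[Stage I:] Max claims free edges inside $X$ until $X$ is a clique.
\item[Stage II:] This stage lasts while there is a free edge between $L$ and $X$ on Max's turn. If there is a heavy cell, he anchors an endpoint of Mini's last edge outside $X$, preferring one which was isolated before her move. Otherwise he claims a free edge between $L$ and $X$.
\item[Stage III:] If there is a heavy cell, Max anchors an endpoint of Mini's last edge outside $X$, taking one of maximum degree if he has a choice. Otherwise he anchors any vertex of any cell. The stage ends as soon as the prescribed edge is illegal.
\item[Stage IV:] Max makes arbitrary legal moves.
\end{description}

Edges between $L$ and $X$ create no cells and change no weights. So in Stages II and III there is no heavy cell after any move of Max.

\begin{claim}\label{c::bounded}
Throughout Stages I and II, the number of non-isolated vertices is bounded in terms of $k$.
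\end{claim}

\begin{proof}
This is clear for Stage I. Say that a vertex is \emph{born} when it receives its first edge. In Stage II, vertices are born only in Mini's moves. Let $Q$ be the set of vertices born in those of her moves in this stage which create no heavy cell. Each such move, except possibly the last, is answered by an edge between $L$ and $X$. So $|Q|\le2|L||X|+2$.

Now consider a move in which $u$ is born and a heavy cell $B$ is created. Then $u\in B$ by Claim~\ref{c::heavy}. As $B$ is connected and $|B|\ge3$, the other endpoint lies in $B$ and was born earlier. So Max anchors $u$ at once. It follows that, on Mini's turn, every non-isolated vertex outside $X\cup L\cup Q$ has a neighbor in $X$.

The set $B_0=B\setminus\{u\}$ was a cell before the move, so $\Gamma(B_0)\le3$. With $j=|N(B_0)\cap X|$ we have $\Gamma(B)=\Gamma(B_0)+2-j$, and therefore $j\le1$. Suppose every vertex of $B_0$ had a neighbor in $X$. Then $j=1$ and $\Gamma(B_0)=2e(B_0)$ is even, so $\Gamma(B)\le3$, a contradiction. Thus $B_0$ meets $Q$. Moreover,
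$$3\ge\Gamma(B_0)\ge2(|B_0|-1)-|B_0| .$$
So $|B|\le6$, and all vertices of $B$ have degree at most $k+4$ right after Mini's move. Consequently $u$ can be reached from $Q$ in at most five steps, each going from a vertex to one of the first $k+4$ neighbors it acquires in the game. There are at most $|Q|\sum_{i\le5}(k+4)^i$ such vertices $u$.
\end{proof}

For large $n$, Claim~\ref{c::bounded} shows that many vertices stay isolated during Stages I and II. Hence Max's moves in these stages are legal and the game does not end there, so Stage III is reached.

From then on $X$ is a clique of size at least $k$, and each vertex of $L$ is adjacent to all of $X$. So every gap has a side disjoint from $X\cup L$, and the components of this side are cells. In particular, Max always has a prescribed edge in Stage III. If the game ends right after one of his moves, we regard it as his turn again. Thus Stage III always ends with a graph $G$ and a prescribed edge $ux$, with $x\in X$, such that $G+ux$ is $k$-connected.

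Take any gap of $G$, and let $B$ be its side disjoint from $X\cup L$. Every component of $G[B]$ contains $u$, since otherwise it would have fewer than $k$ neighbors in $G+ux$. So $B$ is a cell. Also, $d_G(u)\ge k-1$, and all other vertices of $B$ have degree at least $k$ in $G$. By~\eqref{eq::weight}, $|B|\le\Gamma(B)+1$, and by Claim~\ref{c::heavy}, $\Gamma(B)\le8$.

If $\Gamma(B)\le7$, then $|B|\le8$. If $\Gamma(B)=8$, then Mini's last edge $uv$ lies inside $B$, and Max's choice gives $d_G(u)\ge d_G(v)\ge k$. Then~\eqref{eq::weight} again yields $|B|\le8$. So every gap of $G$ has width at most $8$, and Observation~\ref{obs::width} applies. \hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem~\ref{th::all}}
The upper bound is the Tur\'an number. For $k=1$ the lower bound follows from~\cite{CKRW}, since $\binom{n-2}2+1=\binom n2-2(n-2)$. Let $C$ be the constant of Theorem~\ref{th::exact}. Proposition~\ref{prop::eight} covers the finitely many values $2\le k<C$, and Theorem~\ref{th::exact} covers $C\le k\le n-C\log n$.

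Finally, let $k>n-C\log n$ and apply Lemma~\ref{lem::random} with $c=n^{1/5}$, so that $p\le2n^{-2/5}$. The probability that $G(n,1-p)$ has two disjoint $6$-sets with no edge between them is at most $n^{12}p^{36}$, which tends to $0$. So Max can reach a position in which every gap has width at most $5$, and Observation~\ref{obs::width} completes the proof. \hfill$\Box$

\section{Concluding remarks and open problems}\label{sec::open}

For fixed $k$ and large $n$, the score of the game $(n,\Ck)$ is now known for all but finitely many $k$. For each remaining value it equals $\binom n2-b(n-k+1-b)$ for some $1\le b\le8$. We expect $k=1$ to be the only case in which Mini has any influence.

\begin{conjecture}
For every $k\ge2$ and all sufficiently large $n$, $s(n,\Ck)=\binom{n-1}2+k-1$.
\end{conjecture}

The first open case is $k=3$. We have not tried to optimize $C$, but the argument of Section~\ref{sec::large} rests on concentration of degrees and will not reach such small values.

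At the other end of the range, the logarithm in Theorem~\ref{th::exact} is needed in our proof because (R1) bounds $|W_R(B)|$ for all pairs $B$ at once. It would be interesting to know whether the formula persists when $n-k$ is bounded. The first non-trivial case is $k=n-3$, where the missing edges finally form either a $K_{1,3}$ or a $4$-cycle.

\end{document}
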